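\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\hyp}{^{\mathrm{hyp}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}

\title{Uniqueness of polygons and staircases among split Teichm\"uller curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

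\begin{document}

\begin{abstract}
We classify Teichm\"uller curves, arithmetic or not, whose variation of Hodge structure splits into summands of rank two. A hyperelliptic stratum component in genus at least $3$ contains exactly three such curves, provided that in $\Om\cM_3(2,2)\hyp$ the difference of the zeros is required to be torsion. We extend the classification to all hyperelliptic loci with a zero of order at least $8$. It follows that no Teichm\"uller curve in these loci, or in a hyperelliptic component in genus at least $4$, has completely decomposable Jacobians.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The group $\GL^+(2,\R)$ acts on the space $\Om\cM_g$ of pairs $(X,\om)$, where $\om$ is a nonzero holomorphic $1$-form on a closed Riemann surface $X$ of genus $g$. A closed orbit projects to an algebraic curve in $\cM_g$, called a {\em Teichm\"uller curve}. Its trace field has degree at most $g$. The curve is {\em algebraically primitive} if the degree is $g$. It is {\em arithmetic} if the degree is $1$, and then it is generated by a square-tiled surface.

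Winsor \cite{Win} proved that the regular $14$-gon generates the only algebraically primitive Teichm\"uller curve in $\Om\cM_3(2,2)\hyp$. Lee extended this classification to $\Om\cM_g(g-1,g-1)\hyp$ for all $g \geq 3$ \cite{Lee1}, and to $\Om\cM_g(2g-2)\hyp$ for $g \geq 5$ \cite{Lee2}. These proofs study the arithmetic of cylinders at a cusp, and they depend on having a field of degree $g$.

In this paper, we remove the field from the hypothesis. Call a Teichm\"uller curve {\em split} if, after passing to a finite cover, its real variation of Hodge structure is an orthogonal direct sum of $g$ subvariations of rank two. A curve is split if its trace field has degree $g$ or $g-1$. It is also split if its Jacobians have real multiplication by a product of totally real fields of total degree $g$, for example if they are isogenous to products of elliptic curves. Thus the notion applies to arithmetic curves, which are dense in every stratum.

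Let $T_M$ be the Chebyshev polynomial with $T_M(s+s^{-1}) = s^M+s^{-M}$. Consider the following families, with parameter $t \neq \pm 2$:
\begin{align*}
\cA_M &: \quad y^2 = T_M(x)-t, & \om &= dx/y, \\
\cD_M &: \quad y^2 = (x+2)(T_M(x)-t), & \om &= dx/y, \\
\cS_M &: \quad y^2 = (x^2-4)(T_M(x)-t), & \om &= dx/y, \\
\cZ_M &: \quad y^2 = x^M+x^{-M}-t, & \om &= dx/(xy) .
\end{align*}
Each defines a split Teichm\"uller curve, denoted by the same symbol. The first two are generated by the double regular $M$-gon and the regular $2M$-gon. The last two are arithmetic, and $\cS_M$ is generated by a staircase of $M$ squares.

\begin{thm} \label{thm:main}
Let $g \geq 3$, and set $N = 2g+1$ for the component $\Om\cM_g(2g-2)\hyp$ and $N = 2g+2$ for the component $\Om\cM_g(g-1,g-1)\hyp$. If $N \neq 8$, the component contains exactly three split Teichm\"uller curves, namely $\cA_N$, $\cD_{N-1}$ and $\cS_{N-2}$. If $N = 8$, these are the only split curves on which the difference of the two zeros is torsion.
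\end{thm}

The theorems of Winsor and Lee follow by comparing three trace fields, as do the cases $g = 3,4$ of the minimal component (Remark \ref{rmk:primitive}). The torsion condition cannot be omitted when $N = 8$ (Remark \ref{rmk:covers}). The classification also extends beyond the hyperelliptic components, to loci with any number of zeros.

\begin{thm} \label{thm:loci}
Suppose that $X$ is hyperelliptic, and that $\om$ has a zero of order at least $8$, or a zero of order at least $4$ which is not a Weierstrass point. If $(X,\om)$ generates a split Teichm\"uller curve, then this curve is $\cA_M$, $\cD_M$, $\cS_M$ or $\cZ_M$ for some $M$.
\end{thm}

In the hyperelliptic components, much less than a complete splitting is needed. The {\em degree} of a rank two subvariation is the degree of its $(1,0)$-part, normalized so that the line spanned by $\om$ has degree $1$. It equals the nonnegative Lyapunov exponent of the subvariation.

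\begin{thm} \label{thm:partial}
A Teichm\"uller curve in $\Om\cM_g(2g-2)\hyp$, $g \geq 3$, with a rank two subvariation of degree $(2g-3)/(2g-1)$ is one of the three curves in Theorem \ref{thm:main}. The same holds for a curve in $\Om\cM_g(g-1,g-1)\hyp$, $g \geq 4$, with rank two subvariations of degrees $(g-1)/g$ and $(g-2)/g$.
\end{thm}

Ekedahl and Serre \cite{ES} asked whether a Jacobian of arbitrarily large genus can be isogenous to a product of elliptic curves. The Jacobian of a square-tiled surface always has one elliptic factor, so arithmetic Teichm\"uller curves are a natural place to look for examples.

\begin{cor} \label{cor:ES}
Let $C$ be a Teichm\"uller curve in a hyperelliptic component other than $\Om\cM_3(2,2)\hyp$, with $g \geq 3$, or a hyperelliptic Teichm\"uller curve with a zero as in Theorem \ref{thm:loci}. Then the Jacobian of a very general fiber over $C$ is not isogenous to a product of elliptic curves.
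\end{cor}

One would like a list of all split hyperelliptic Teichm\"uller curves, and we fall short of this in two places. We do not treat the remaining hyperelliptic loci, in which all zeros have small order. We also do not decide whether the double covers in Remark \ref{rmk:covers} account for all the non-torsion split curves in $\Om\cM_3(2,2)\hyp$.

Our proof is a differential calculation on a small disk, and it uses no computer search. In Section \ref{sec:split}, we recall the Harder--Narasimhan filtration of the Hodge bundle and verify the examples. In Section \ref{sec:motion}, we show that the splitting forces the flat coordinate $\int \om$ to satisfy a linear wave equation. The branch points then move along its characteristics, and a family of conserved quantities separates the variables. In Section \ref{sec:cand}, we integrate the resulting equations and find only the four families above. \\

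\paragraph{\bf Notes and references.} The polygon curves are due to Veech \cite{Vee}. Their equations and real multiplication are studied in \cite{Loc}, \cite{TTV}, and their complete splitting in \cite{BM}. For the splitting of staircases and of abelian square-tiled surfaces, see \cite{EKZ1}, \cite{Wri}. In genus $2$ every Teichm\"uller curve is split, and infinitely many are algebraically primitive \cite{Cal}, \cite{McM}. Finiteness of algebraically primitive curves in $\Om\cM_g(g-1,g-1)\hyp$ is due to M\"oller \cite{Mol3}, and finiteness in each genus $g \geq 3$ to Eskin, Filip and Wright \cite{EFW}. Rank two subvariations give the Hodge--Teichm\"uller planes used for finiteness in \cite{MW}. The idea of locating eigenforms with the filtration of Yu and Zuo \cite{YZ} comes from \cite{BHM}, and is also the starting point of \cite{Lee1}, \cite{Lee2}. Equation (\ref{eq:pearson}) below has the form of Pearson's equation from the theory of classical orthogonal polynomials.


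\section{Split Hodge bundles} \label{sec:split}

We begin with the facts about Teichm\"uller curves that will be used, and deduce what a splitting says about individual $1$-forms. We then check the four families from the introduction.

Let $C$ be a Teichm\"uller curve generated by $(X,\om)$. Pass to a finite cover on which the zeros are labelled and the monodromy at the cusps is unipotent. Let $E$ be the Hodge bundle, extended over the cusps, and let $L_0 \subset E$ be the line spanned by $\om$. Degrees are normalized by $\deg L_0 = 1$. We parametrize the universal cover of $C$ by $\tau$ in the upper half-plane, so that the form $\om = \om_\tau$ has relative cohomology class $\operatorname{Re}\om_i + \tau \operatorname{Im}\om_i$. In particular, its periods are affine functions of $\tau$. We write $\nabla$ for the Gauss--Manin derivative in $\tau$, and
\[
B(\al,\beta) = \langle \nabla \al,\beta \rangle
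\]
for the Kodaira--Spencer form on $E$, where $\langle\, ,\rangle$ is the intersection pairing.

\begin{thm} (\cite{Mol1}, \cite{Mol2}) \label{thm:Moller}
If the trace field of $C$ has degree $k$, then the plane spanned by $\operatorname{Re}\om$ and $\operatorname{Im}\om$ and its Galois conjugates form $k$ orthogonal subvariations of rank two. If $k = g$, the difference of any two zeros of $\om$ is torsion in the Jacobian.
\end{thm}

From now on $X$ is hyperelliptic. Then $\om^2$ descends to a quadratic differential $q$ on the sphere, with at most simple poles. A zero of $q$ of odd order $d$ lies below a Weierstrass point where $\om$ has order $d+1$. A zero of even order $d$ lies below two zeros of $\om$ of order $d/2$. The integral of $\om$ between any two points lying over singularities of $q$ is affine in $\tau$.

If a rational function on the sphere has a pole of order $k$ at a zero of $q$ of order $d$, we say that this pole has {\em weight} $2k/(d+2)$. The holomorphic $1$-forms on $X$ are the forms $F\om$, where $F$ has poles only at zeros of $q$, all of weight less than $1$. For $0 \leq u < 1$, let $R_u$ be the space of such functions whose poles have weight at most $u$. Let $E_u \subset E$ be the subbundle with fibers $R_u \cdot \om$.

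\begin{thm} (\cite{YZ}) \label{thm:HN}
The subbundles $E_u$ form the Harder--Narasimhan filtration of $E$. The quotient $E_u/E_{<u}$, when nonzero, has slope $1-u$.
\end{thm}

Indeed, the cotangent line at a zero of $\om$ of order $n$ has degree $1/(n+1)$. Taking leading coefficients at the zeros therefore embeds $E_u/E_{<u}$ in a sum of line bundles of degree $1-u$, of the same rank. The total of these degrees is the value of $\deg E$ computed in \cite{EKZ2}, so each embedding is an isomorphism.

\begin{lem} \label{lem:flat}
Suppose that $C$ is split. For each $u$ there is a subvariation $W_u$ with $W_u \cap E = E_u$. For $\tau$ outside a discrete set, the following hold.
\begin{enumerate}
\item The form $B$ is nondegenerate on $E_u$, and a frame of $E_u$ together with its derivatives is a frame of $W_u$.
\item If $\al$ is a local section of $E$ and $\nabla\al$ is a section of $W_u+E$, then $\al$ is a section of $E_u$.
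\end{enumerate}
\end{lem}

\begin{proof}
Let $V_j$ be the rank two summands, so that $E$ is the direct sum of the line bundles $L_j = V_j^{1,0}$. By Theorem \ref{thm:HN}, $E_u$ is the sum of the $L_j$ of degree at least $1-u$. Let $W_u$ be the sum of the corresponding $V_j$. The form $B$ is diagonal in this decomposition. If it vanished identically on $L_j$, then $L_j$ would be flat and unitary, hence of degree $0$. All the degrees are positive, so $V_j$ is spanned by a generator of $L_j$ and its derivative outside a discrete set. Both claims follow.
\end{proof}

\begin{lem} \label{lem:examples}
The families $\cA_M$, $\cD_M$, $\cS_M$, $\cZ_M$ define split Teichm\"uller curves, with trace fields $\Q(\cos(2\pi/M))$, $\Q(\cos(\pi/M))$, $\Q$, $\Q$, respectively. In the first three, the difference of the zeros is torsion.
\end{lem}

\begin{proof}
Write the first three families as
\begin{equation} \label{eq:three}
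X_t : \quad y^2 = (x-2)^{\eps_+}(x+2)^{\eps_-}(T_M(x)-t), \qquad \eps_\pm \in \{0,1\} .
\end{equation}
Let $Y_t$ be the curve $z^2 = s^{2M}+s^{-2M}-t$. The formulas
\[
x = s^2+s^{-2}, \qquad y = (s-s^{-1})^{\eps_+}(s+s^{-1})^{\eps_-}z
\]
identify $X_t$ with the quotient of $Y_t$ by the involutions
\[
(s,z) \mapsto (s^{-1},(-1)^{\eps_+}z), \qquad (s,z) \mapsto (-s,(-1)^{\eps_++\eps_-}z) .
\]
Let $\rho$ be the action of $(s,z) \mapsto (e^{\pi i/M}s,z)$ on cohomology. Then $\rho+\rho^{-1}$ commutes with both involutions, so it defines a flat self-adjoint endomorphism of the rational Hodge structure $H^1(X_t)$. Put $\nu_0 = 2-\eps_+-\eps_-$. The $g$ forms
\[
\eta_\nu = \left(s^\nu-(-1)^{\eps_+}s^{-\nu}\right)\frac{ds}{sz}, \qquad \nu_0 \leq \nu < M, \quad \nu \equiv \nu_0 \pmod 2,
\]
are a basis of the holomorphic forms on $X_t$, and $\eta_{\nu_0}$ is a multiple of $\om$. Their eigenvalues $2\cos(\pi\nu/M)$ are distinct. Hence the family is split, and $[\om]$ lies in a flat real plane whose field of definition is $\Q(\cos(\pi\nu_0/M))$.

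The function $(z+s^M+s^{-M})(z+s^M-s^{-M})$ on $Y_t$ has a single zero and a single pole, at the two points over $s = \infty$. So when $\om$ has two zeros, their difference is torsion. In all cases, the relative class of $\om$ therefore stays in a fixed real plane, and the family lies in one $\GL^+(2,\R)$-orbit. After rescaling $x$, the families $\cA_M$ and $\cD_M$ extend across $t = \infty$ with fibers $y^2 = x^M-1$ and $y^2 = x(x^M-1)$. These are the double regular $M$-gon and the regular $2M$-gon, whose orbits are closed \cite{Vee}.

For $\cS_M$ and $\cZ_M$, the differential $q$ is a constant multiple of the pullback of
\[
\frac{d\xi^2}{(\xi^2-4)(\xi-t)}
\]
under $\xi = T_M(x)$ and $\xi = x^M+x^{-M}$, respectively. Both maps are branched only over $\pm 2$ and $\infty$, so these families are arithmetic Teichm\"uller curves \cite{GJ}. Finally, on $\cZ_M$ let $\rho$ be induced by $x \mapsto e^{2\pi i/M}x$, and let $\sigma$ be induced by $x \mapsto x^{-1}$. The nonzero forms $(x^j \pm x^{-j})\om$ with $0 \leq j < M/2$ are a basis of eigenforms for $\rho+\rho^{-1}$ and $\sigma$, with distinct pairs of eigenvalues. So $\cZ_M$ is split.
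\end{proof}


\section{Motion of the singularities} \label{sec:motion}

In this section, we derive differential equations for the zeros and poles of $q$ along a split curve $C$. Let $d$ be the largest order of a zero of $q$. We assume one of the following.
\begin{enumerate}
\item[(I)] The differential $q$ has only one zero, and $d \geq 3$. If $d = 4$, the difference of the zeros of $\om$ is torsion.
\item[(II)] We have $d \geq 7$.
\end{enumerate}
These are the hypotheses of Theorems \ref{thm:main} and \ref{thm:loci}, respectively.

We work on a small disk of values of $\tau$ where Lemma \ref{lem:flat} applies, and shrink it as needed. Choose a coordinate $x$ on the sphere, holomorphic in $\tau$, which places a zero of order $d$ at $\infty$. Then
\[
\om = v\,dx, \qquad v^2 = \kappa \prod_i (x-e_i)^{d_i}, \qquad \sum_i d_i = -d-4,
\]
where $\kappa$ and the $e_i$ depend on $\tau$, and the $d_i \geq -1$ are nonzero integers. Put
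\[
\gam = \frac{d+2}{2}, \qquad \mu = \frac{1}{\gam}, \qquad \gam_i = \frac{d_i+2}{2}, \qquad r_i = \kappa\prod_{j \neq i}(e_i-e_j)^{d_j} .
\]
Subscripts $x$ and $\tau$ denote partial derivatives, and a dot denotes $d/d\tau$. The class $\nabla[F\om]$ is represented by $(Fv)_\tau\,dx$.

\begin{thm} \label{thm:motion}
The coordinate $x$ can be chosen so that
\begin{align}
\dot e_i^{\,2} &= -p(e_i), \label{eq:null} \\
\frac{d}{d\tau}(r_i\dot e_i) &= r_i\left(\gam_i\,p_x(e_i)+b(e_i)\right) \label{eq:transport}
\end{align}
for all $i$, where $p$ and $b$ are polynomials in $x$ of one of the following two forms. In both, $\phi$ is a nonvanishing function of $\tau$.
\begin{enumerate}
\item We have $p = -\phi^2x^2$ and $b = \beta x$, for a function $\beta$ of $\tau$.
\item We have $p = \phi^2p_0$ and $b = \phi^2b_0$, where $p_0 \neq 0$ and $b_0$ are independent of $\tau$, $\deg p_0 \leq 2$ and $\deg b_0 = 1$. Moreover, $d_i \leq 2$ for all $i$.
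\end{enumerate}
\end{thm}

The first step is a partial differential equation. Let $w$ be the multivalued primitive of $\om$ which vanishes at a chosen Weierstrass point. The periods of $\om$ are affine in $\tau$, so $w_{\tau\tau}$ is a single-valued meromorphic function on $X$, odd under the hyperelliptic involution. The values of $w$ over the singularities of $q$ are also affine in $\tau$, so
\begin{equation} \label{eq:growth}
w_{\tau\tau} = O\big((x-e_i)^{\gam_i-2}\big) \ \text{ at } e_i, \qquad w_{\tau\tau} = O(x^{-\gam}) \ \text{ at } \infty .
\end{equation}
Since $x \in R_\mu$, Lemma \ref{lem:flat}(1) gives $a,b \in R_\mu$, holomorphic in $\tau$, with
\begin{equation} \label{eq:PF}
\nabla^2[x\om] = 2\nabla[a\om]+[b\om] .
\end{equation}
The functions $a$ and $b$ have at most simple poles, located at the zeros of $q$ of order $d$.

\begin{lem} \label{lem:wave}
There is a rational function $p$ of $x$, depending on $\tau$, such that
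\begin{equation} \label{eq:wave}
w_{\tau\tau}+2(av)_\tau+(pv)_x+bv = 0 .
\end{equation}
For any rational function $F$ of $x$ depending on $\tau$, we have, modulo exact forms,
\begin{equation} \label{eq:star}
\begin{gathered}
\nabla^2[F\om] = 2\nabla[A\om]+[G\om], \\
A = F_\tau+aF_x, \qquad G = bF_x-pF_{xx}-2aF_{x\tau}-F_{\tau\tau} .
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
Taking all primitives from the chosen Weierstrass point, set
\[
U = \Big(\int x\om\Big)_{\tau\tau}-2\Big(\int a\om\Big)_\tau-\int b\om .
\]
By (\ref{eq:PF}), $U$ is a single-valued odd meromorphic function on $X$. So $U-xw_{\tau\tau} = pv$ for a rational function $p$, and differentiating in $x$ gives (\ref{eq:wave}). Integrating by parts twice, we get
\[
Fv_{\tau\tau}\,dx \equiv -F_xw_{\tau\tau}\,dx \equiv \left(2F_x(av)_\tau-pF_{xx}v+bF_xv\right)dx
\]
modulo exact forms. Substituting this in $(Fv)_{\tau\tau} = F_{\tau\tau}v+2F_\tau v_\tau+Fv_{\tau\tau}$ gives (\ref{eq:star}).
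\end{proof}

By (\ref{eq:wave}), $p$ is regular away from the singularities of $q$. Integrating (\ref{eq:wave}) near the singularities and using (\ref{eq:growth}), we find
\begin{equation} \label{eq:local}
pv = \begin{cases}
\Phi+O(x^{1-\gam}) & \text{at } \infty, \\
\Phi_i+O\big((x-e_i)^{\gam_i-1}\big) & \text{at } e_i, \text{ if } d_i < d, \\
\Phi_i+O\big((x-e_i)^{\gam_i-2}\big) & \text{at } e_i, \text{ if } d_i = d .
\end{cases}
\end{equation}
Here $\Phi$ and $\Phi_i$ depend only on $\tau$. Since $pv$ is odd, they vanish at singularities of odd order. At a zero of even order they take opposite values at the two preimages.

\begin{lem} \label{lem:constants}
We have $\Phi = 0$, and $\Phi_i = 0$ for all $i$.
\end{lem}

\begin{proof}
Suppose first that $d = 4$, and let $Z$ and $Z'$ be the points over $\infty$. Then $\Phi = U(Z)$. The integral of a holomorphic form from a Weierstrass point to $Z$ is half of its integral along a path from $Z'$ to $Z$. By the torsion hypothesis, this is its period over a fixed rational cycle. So $\Phi = 0$ by (\ref{eq:PF}).

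In general, (\ref{eq:star}) with $F = x^2$ reads
\[
\nabla^2[x^2\om] = 4\nabla[ax\om]+2[bx\om]-2[p\om] .
\]
The functions $x^2$, $ax$, $bx$ belong to $R_{2\mu}$, so $[p\om] \in W_{2\mu}$. By (\ref{eq:local}), the form $p\om$ is holomorphic away from the points over $\infty$.

Suppose that $d \geq 6$ is even. Near the two points over $\infty$, a primitive of $p\om$ is $\pm\Phi x+O(1)$. Every form in $E_{2\mu}$ vanishes at these points, since $d/2 > 2$. The canonical system has no base points, so some holomorphic form $\al$ orthogonal to $W_{2\mu}$ does not vanish there. Computing by residues, $\langle [p\om],\al \rangle$ is a nonzero multiple of $\Phi$. Hence $\Phi = 0$.

Thus $\Phi = 0$ in every case, and $p\om$ is a holomorphic form in $E_{2\mu}$. If some $e_i$ is a zero of even order, we are in case (II) and $2\mu < 1/2$. A function in $R_{2\mu}$ then has a pole of order less than $(d_i+2)/4 \leq d_i/2$ at $e_i$. So $p\om$ vanishes over $e_i$, which means that $\Phi_i = 0$.
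\end{proof}

Consequently, $p = O(x^2)$ at $\infty$, and the finite poles of $p$ are simple and lie at zeros of order $d$. We now remove these poles, along with the first order term in (\ref{eq:PF}).

\begin{lem} \label{lem:poly}
We can choose $x$ so that $a = 0$, and so that $p$ and $b$ are polynomials of degree at most $2$ and $1$, respectively. Equations (\ref{eq:null}) and (\ref{eq:transport}) then hold.
\end{lem}

\begin{proof}
Suppose that $\xi$ is a finite zero of order $d$, so that we are in case (II) and $4\mu < 1$. Apply (\ref{eq:star}) to $F = 1/(x-\xi) \in R_\mu$. Both $A$ and $G$ belong to $R_{4\mu}$, so $A\om$ and $G\om$ are holomorphic. Lemma \ref{lem:flat}(2) gives $A \in R_\mu$. It follows that $[G\om] \in W_\mu$, so $G \in R_\mu$ as well. Since $A = (\dot\xi-a)/(x-\xi)^2$, the function $a$ is regular at $\xi$ and $\dot\xi = a(\xi)$.

Thus $a$ is a polynomial of degree at most $1$, whether or not such zeros exist. Solving a linear differential equation, we find a new coordinate $\tilde x$, affine in $x$, with $\tilde x_\tau+a\tilde x_x = 0$. By (\ref{eq:star}), $\nabla^2[\tilde x\om]$ lies in $E_\mu$. Replacing $x$ by $\tilde x$, we may take $a = 0$ in (\ref{eq:PF}), and everything proved so far applies to the new coordinate.

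Return to a finite zero $\xi$ of order $d$, which is now constant. With $a = 0$, equation (\ref{eq:wave}) gives $pv = O((x-\xi)^{\gam-1})$, so $p$ is regular at $\xi$. The coefficient of $(x-\xi)^{\gam-2}$ in (\ref{eq:wave}) and the vanishing of the triple pole of $G$ give
\[
(\gam-1)p(\xi)+\Res_\xi b = 0, \qquad 2p(\xi)+\Res_\xi b = 0 .
\]
As $\gam > 3$, the residue of $b$ is zero. So $p$ and $b$ are polynomials of the stated degrees.

Finally, near $e_i$ write
\[
v = c\,(x-e_i)^{\gam_i-1}\left(1+h(x-e_i)+\cdots\right), \qquad c^2 = r_i .
\]
The coefficients of $(x-e_i)^{\gam_i-2}$ and $(x-e_i)^{\gam_i-1}$ in (\ref{eq:wave}) are
\[
c(\gam_i-1)\left(\dot e_i^{\,2}+p(e_i)\right)
\]
and
\[
-c\,\ddot e_i-2\dot c\,\dot e_i+\gam_ich\left(\dot e_i^{\,2}+p(e_i)\right)+c\left(\gam_ip_x(e_i)+b(e_i)\right) .
\]
Since $\gam_i \neq 1$, their vanishing gives (\ref{eq:null}) and (\ref{eq:transport}).
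\end{proof}

It remains to determine how $p$ and $b$ depend on $\tau$. Let $\sum'$ denote a sum over the poles of $q$, that is, over the indices with $d_i = -1$. For a polynomial $F$, put
\[
m(F) = {\sum}' \, r_i\dot e_iF(e_i) .
\]
Suppose that $F_1$ and $F_2$ are polynomials for which $F_1\om$ and $F_2\om$ are holomorphic. The form $(F_1v)_\tau\,dx$ has poles only over the poles of $q$, where its primitive is $-\dot e_iF_1v$ up to regular terms. Computing by residues, we obtain
\begin{equation} \label{eq:KS}
B(F_1\om,F_2\om) = c_0\,m(F_1F_2)
\end{equation}
for a universal constant $c_0 \neq 0$. In particular, $m(1) \neq 0$.

\begin{lem} \label{lem:moments}
The moments $m(x^n)$ are independent of $\tau$ for $0 \leq n \leq d+1$, and
\begin{equation} \label{eq:pearson}
m(bx^n) = n\,m(px^{n-1}), \qquad 0 \leq n \leq d .
\end{equation}
\end{lem}

\begin{proof}
Let $F$ be a polynomial of degree at most $d+2$. The residue theorem for $Fv^2\,dx$ gives the first of the identities
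\begin{equation} \label{eq:residue}
{\sum}' \, r_iF(e_i) = 0, \qquad {\sum}' \, \dot r_iF(e_i) = -m(F_x),
\end{equation}
and the second follows by differentiating with $F$ held fixed. At a pole we have $\gam_i = 1/2$. So by (\ref{eq:null}) and (\ref{eq:transport}),
\[
\frac{d}{d\tau}m(x^n) = {\sum}' \, r_i\left(\big(\tfrac12p_x+b\big)x^n-npx^{n-1}\right)(e_i) .
\]
This vanishes for $n \leq d+1$ by (\ref{eq:residue}).

For $n \leq d$, equations (\ref{eq:null}) and (\ref{eq:residue}) give $\sum' r_i\dot e_i^{\,2}e_i^n = 0$. Differentiate this identity, using
\[
\frac{d}{d\tau}(r_i\dot e_i^{\,2}) = 2\dot e_i\frac{d}{d\tau}(r_i\dot e_i)+\dot r_i\,p(e_i) .
\]
The result is
\[
m\big((p_x+2b)x^n\big)+{\sum}' \, \dot r_i\,p(e_i)e_i^n-n\,m(px^{n-1}) = 0 .
\]
By (\ref{eq:residue}), the middle term is $-m(p_xx^n)-n\,m(px^{n-1})$. This proves (\ref{eq:pearson}).
\end{proof}

\begin{proof} (of Theorem \ref{thm:motion})
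Note that $p$ is not identically zero, since otherwise no $e_i$ would move and $m(1)$ would vanish.

Suppose that $d_i \geq 3$ for some $i$. Apply (\ref{eq:star}) to $F = 1/(x-e_i)$, which belongs to $R_u$ for $u = 1/\gam_i$. The coefficient of $(x-e_i)^{-3}$ in $G$ is $-2(p(e_i)+\dot e_i^{\,2})$, which vanishes by (\ref{eq:null}). So $A$ and $G$ have at most a double pole at $e_i$ and no other poles. As $2u < 1$, the forms $A\om$ and $G\om$ are holomorphic. As in Lemma \ref{lem:poly}, we conclude that $A,G \in R_u$, so neither has a double pole. For $A$ this says that $\dot e_i = 0$, and hence $p(e_i) = 0$. For $G$ it then says that $2p_x(e_i)+b(e_i) = 0$. On the other hand, (\ref{eq:transport}) gives $\gam_ip_x(e_i)+b(e_i) = 0$, and $\gam_i > 2$. So $p_x(e_i) = b(e_i) = 0$. After translating $e_i$ to $0$, we are in case (1).

Now suppose that $d_i \leq 2$ for all $i$. Then $R_{2\mu}$ is the space of polynomials of degree at most $2$. This is clear in case (I), and in case (II) a pole at a finite zero has weight at least $1/2 > 2\mu$. By Lemma \ref{lem:moments}, the equations (\ref{eq:pearson}) form a linear system in the coefficients of $(p,b)$, and the system is independent of $\tau$. We claim that
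\begin{equation} \label{eq:claim}
\text{the system (\ref{eq:pearson}) has no solution $(p,0)$ with $p \neq 0$.}
\end{equation}
Indeed, such a solution satisfies $m(p) = m(px) = m(px^2) = 0$. By (\ref{eq:KS}), this contradicts the nondegeneracy of $B$ on $E_{2\mu}$.

The equation with $n = 0$ is $m(b) = 0$. Since $m(1) \neq 0$, it confines $b$ to a line spanned by a polynomial of degree exactly $1$. Together with (\ref{eq:claim}), this shows that the solutions form a line, and we are in case (2).
\end{proof}


\section{Candidate families} \label{sec:cand}

In this section, we integrate the equations of Theorem \ref{thm:motion} and prove the results stated in the introduction. Let $\theta = \int\phi\,d\tau$, which is a local coordinate on the disk. A prime denotes $d/d\theta$.

\begin{lem} \label{lem:double}
If $p = -\phi^2x^2$ and $b = \beta x$, then $q$ has a zero of order $d$ at $x = 0$, and $C = \cZ_{d+2}$.
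\end{lem}

\begin{proof}
Let $k \geq -1$ be the order of $q$ at $x = 0$, possibly zero. By (\ref{eq:null}), the other finite singularities fall into two classes $I_+$ and $I_-$, with $e_i = \al_ie^{\pm\theta}$ for $i \in I_\pm$ and constants $\al_i \neq 0$. Both classes are nonempty, since otherwise $m(1) = \pm\phi\sum' r_ie_i = 0$ by (\ref{eq:residue}).

For $i \in I_\pm$, equation (\ref{eq:transport}) gives
\[
\frac{d}{d\tau}\log(r_i\dot e_i) = \pm\left(\frac{\beta}{\phi}-2\gam_i\phi\right) .
\]
So the ratio of two functions $r_i$ from the same class is a constant times an exponential in $\theta$. For $i \in I_+$, up to a factor of this kind,
\[
r_i = \kappa\prod_{j \in I_-}(\al_ie^{2\theta}-\al_j)^{d_j} .
\]
Comparing zeros and poles, we see that the divisor $\sum_{j \in I_-}d_j[\al_j/\al_i]$ on $\C^*$ is independent of $i \in I_+$. In other words, the weighted set $\{\al_j : j \in I_-\}$ is invariant under multiplication by the ratio of any two elements of $\{\al_i : i \in I_+\}$. In particular, $|I_+| \leq |I_-|$. The same holds with the classes exchanged. So the two sets have the same size $M$, each is a coset of the group of $M$th roots of unity, and the orders $d_i$ are constant on each class.

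The sum of the orders over both classes is $-4-d-k < 0$. Hence all of them equal $-1$, and $2M = 4+d+k$. After a constant rescaling of $x$, the differential $q$ is proportional to
\[
\frac{x^k\,dx^2}{x^{2M}-tx^M+1},
\]
where $t$ is a nonconstant function of $\tau$. Within each class, $r_ie_i$ is proportional to $e_i^{k+2}$. So $m(1) \neq 0$ forces $M$ to divide $k+2$. As $0 < k+2 < 2M$, we get $k = M-2 = d$. Thus $C$ has an open set in common with $\cZ_M$, and the two curves are equal.
\end{proof}

\begin{lem} \label{lem:separate}
In case (2) of Theorem \ref{thm:motion}, $C$ is $\cA_M$, $\cD_M$ or $\cS_M$ for some $M$.
\end{lem}

\begin{proof}
Equation (\ref{eq:null}) becomes $e_i'^{\,2} = -p_0(e_i)$. Call $e_i$ {\em moving} if it is not constant. A constant $e_i$ is a root of $p_0$, and $q$ has at least $d+4 \geq 7$ poles, so at least five poles are moving. A moving point satisfies $2e_i'' = -(p_0)_x(e_i)$, and it extends to an entire function of $\theta$. Using this relation, we can rewrite (\ref{eq:transport}) as
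\[
\left(\log\big(\phi\,r_i\,(e_i')^{d_i+3}\big)\right)' = \frac{b_0(e_i)}{e_i'} .
\]
Therefore the function
\[
\Lambda_i = \Big(\log\Big((e_i')^{d_i+3}\prod_{j \neq i}(e_i-e_j)^{d_j}\Big)\Big)'-\frac{b_0(e_i)}{e_i'}
\]
equals $-(\log\kappa\phi)'$, and so it is the same for all moving points. The $\Lambda_i$ are meromorphic on the whole $\theta$-plane, and they agree there. After a constant affine change of $x$ and a constant rescaling of $\phi$, the polynomial $p_0$ is one of $-1$, $-4x$, $-x^2$, $4-x^2$. Let $c \neq 0$ be the leading coefficient of $b_0$. \\

\paragraph{\bf Case 1:} $p_0 = -1$ or $p_0 = -4x$. The moving points have the form $e_i = \pm(\theta+\theta_i)$ or $e_i = (\theta+\theta_i)^2$, respectively. Choose two of them, $e_i$ and $e_j$, with the same sign in the first situation. The logarithmic terms in $\Lambda_i$ and $\Lambda_j$ tend to $0$ as $\theta \to \infty$. So $\Lambda_j-\Lambda_i$ tends to $c(\theta_i-\theta_j)$ or to $c(\theta_i-\theta_j)/2$. This is nonzero, a contradiction. \\

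\paragraph{\bf Case 2:} $p_0 = -x^2$. The moving points are $e_i = \al_ie^{\pm\theta}$, and
\[
\frac{b_0(e_i)}{e_i'} = \pm\left(c+\frac{b_0(0)}{\al_i}e^{\mp\theta}\right) .
\]
The logarithmic terms remain bounded as $\operatorname{Re}\theta \to \pm\infty$. Comparing two points with the same sign gives $b_0(0) = 0$. Lemma \ref{lem:double} now yields a finite zero of order $d \geq 3$, which is excluded in case (2). \\

\paragraph{\bf Case 3:} $p_0 = 4-x^2$. Put $z = e^\theta$. The moving points are $e_i = \al_iz+(\al_iz)^{-1}$, with distinct constants $\al_i \neq 0$. We have
\[
e_i' = \frac{\al_i^2z^2-1}{\al_iz}, \qquad e_i \mp 2 = \frac{(\al_iz \mp 1)^2}{\al_iz}, \qquad e_i-e_j = \frac{(\al_i-\al_j)(\al_i\al_jz^2-1)}{\al_i\al_jz} .
\]
Let $d_\pm$ be the order of $q$ at the constant point $\pm 2$, possibly zero. The residues of $\Lambda_i\,d\theta$ form the following divisor, with complex coefficients, on the punctured $z$-plane:
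\begin{equation} \label{eq:divisor}
\sum_j d_j\,[\al_i\al_jz^2 = 1]+k_+[\al_iz = 1]+k_-[\al_iz = -1] .
\end{equation}
Here the sum runs over all moving points, including $j = i$, and
\[
k_\pm = 3+2d_\pm \mp \tfrac12\,b_0(\pm 2) .
\]
The divisor (\ref{eq:divisor}) is independent of $i$. Summing $z^{-1}$ and $z^{-2}$ over it, we find that
\[
(k_+-k_-)\al_i \qquad \text{and} \qquad (k_++k_-)\al_i^2+2\al_i\sum_j d_j\al_j
\]
are independent of $i$. There are at least three distinct values of $\al_i$, so $k_+ = k_- = 0$.

It follows that $\sum_j d_j[\al_i\al_j]$ is independent of $i$. So the $\al_j$ form a coset of the group of $M$th roots of unity for some $M$, and their orders $d_j$ are all equal. Some moving points are poles, so all of them are. Moreover,
\[
\prod_j(x-e_j) = T_M(x)-t, \qquad t = (\al_iz)^M+(\al_iz)^{-M} .
\]

If $d_\pm \neq 0$, then (\ref{eq:transport}) at the constant point $\pm 2$ gives $\pm\frac12b_0(\pm 2) = d_\pm+2$. Combined with $k_\pm = 0$, this gives $d_\pm = -1$. Hence our disk parametrizes an open subset of one of the families (\ref{eq:three}). The substitution $x \mapsto -x$ exchanges the two families with $\eps_++\eps_- = 1$, so $C$ is $\cA_M$, $\cD_M$ or $\cS_M$.
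\end{proof}

\begin{proof} (of Theorems \ref{thm:main} and \ref{thm:loci})
The hypothesis of Theorem \ref{thm:loci} is (II), so that theorem follows from Theorem \ref{thm:motion} and Lemmas \ref{lem:double} and \ref{lem:separate}.

In Theorem \ref{thm:main}, the differential $q$ has $N$ poles and one zero, of order $d = N-4$. So (I) holds. The family $\cZ_M$ is excluded because its quadratic differential has two zeros. Counting poles leaves $\cA_N$, $\cD_{N-1}$ and $\cS_{N-2}$. By Lemma \ref{lem:examples}, these curves are split and satisfy the torsion condition, and their trace fields are
\[
\Q(\cos(2\pi/N)), \qquad \Q(\cos(\pi/(N-1))), \qquad \Q .
\]
Since $N \geq 7$, the first two fields differ from $\Q$. They lie in cyclotomic fields whose intersection is $\Q$, because $\gcd(N,2N-2) \leq 2$. So the three curves are distinct.
\end{proof}

\begin{proof} (of Theorem \ref{thm:partial})
When $q$ has only one zero, the splitting was used in three places. We used $W_\mu$ to obtain (\ref{eq:PF}), we used $W_{2\mu}$ in Lemma \ref{lem:constants} when $d$ is even, and we used the nondegeneracy of $B$ on $E_{2\mu}$ to prove (\ref{eq:claim}).

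In $\Om\cM_g(g-1,g-1)\hyp$, the given subvariations have degrees $1-\mu$ and $1-2\mu$. By Theorem \ref{thm:HN}, their $(1,0)$-parts together with $L_0$ span $E_\mu$ and $E_{2\mu}$. So Lemma \ref{lem:flat}(1) holds for these two steps, and the proof is unchanged.

In $\Om\cM_g(2g-2)\hyp$, the given subvariation provides $W_\mu$ in the same way. Since $d = 2g-3$ is odd, $\Phi = 0$ by parity, and only (\ref{eq:claim}) remains to be proved. A solution $(p,0)$ with $p \neq 0$ satisfies $m(px^n) = 0$ for $0 \leq n \leq d-1$. As $d \geq g$, equation (\ref{eq:KS}) shows that $p\om$ lies in the kernel of $B$ on all of $E$, at every point of the disk. The form $B$ is nondegenerate on $E_\mu$, so $p\om$ spans the line bundle $E_{2\mu} \cap W_\mu^\perp$. This bundle is isomorphic to $E_{2\mu}/E_\mu$, and so has degree $1-2\mu > 0$. But a subbundle of $E$ annihilated by the Higgs field has degree at most $0$ \cite{Sim}. This contradiction proves (\ref{eq:claim}).
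\end{proof}

\begin{proof} (of Corollary \ref{cor:ES})
Suppose that a very general Jacobian over $C$ is isogenous to a product of elliptic curves. Then, on a finite cover, the variation of Hodge structure is an orthogonal sum of rank two summands defined over $\Q$. So $C$ is split and arithmetic, and each $W_u$ is defined over $\Q$. By Theorems \ref{thm:main} and \ref{thm:loci}, $C$ is $\cS_M$ with $M = 5$ or $M \geq 7$, or $\cZ_M$ with $M \geq 9$. In both families, the rational endomorphism $\rho+\rho^{-1}$ from Lemma \ref{lem:examples} preserves $W_\mu$ and has exactly the eigenvalues $2$ and $2\cos(2\pi/M)$ on it. Taking the trace shows that $\cos(2\pi/M)$ is rational, which is false for these values of $M$.
\end{proof}

\begin{rmk} \label{rmk:primitive}
By Theorem \ref{thm:Moller}, an algebraically primitive curve is split and satisfies the torsion condition. The field $\Q(\cos(2\pi/N))$ has degree $g$ exactly when $N = 2g+1$ is prime. The field $\Q(\cos(\pi/(N-1)))$ has degree $g$ exactly when $N-1 = 2g+1$ is prime or $N-1 = 2g$ is a power of $2$. So Theorem \ref{thm:main} recovers the lists in \cite{Lee1}, \cite{Lee2}, for all $g \geq 3$. For $N = 8$ it leaves only $\cD_7$, the curve of the regular $14$-gon, which is the theorem of \cite{Win}.
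\end{rmk}

\begin{rmk} \label{rmk:covers}
Suppose that the form $d\xi/y$ on $y^2 = \xi Q(\xi)$, with $\deg Q = 4$, generates a Teichm\"uller curve in $\Om\cM_2(2)$. Its unramified double cover $y^2 = Q(x^2)$, with the form $dx/y$, generates a Teichm\"uller curve in $\Om\cM_3(2,2)\hyp$. This curve is split, because the genus $2$ part is split and its complement has rank two. Infinitely many trace fields arise in this way \cite{Cal}, \cite{McM}. So Theorem \ref{thm:main} fails for $N = 8$ without the torsion condition.
\end{rmk}


\end{document}
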